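\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\pagestyle{plain}

\title{Chiral equivariant cohomology of a point: explicit primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw showed that $U(\slt)$ embeds linearly in the $SU(2)$-chiral equivariant cohomology of a point. We give a short proof of this theorem. The required cocycles all come from one family, which we obtain by applying the differential of the semi-infinite Weil complex to a three-term expression that is not basic. No description of the basic complex is needed.
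\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact, connected Lie group $G$, the ring $H^*_G(pt)$ is the cohomology of the basic subcomplex of the Weil algebra \cite{GS}. In \cite{LLI}, Lian-Linshaw replaced the Weil algebra by the semi-infinite Weil complex $\cW$ of Feigin-Frenkel \cite{FF}. The basic cohomology of $\cW$ is a vertex algebra $\bH^*_G(\CC)$, known as the {\it chiral point algebra}. Its weight zero part is $H^*_G(pt)$, which generates a subalgebra called the classical sector. For simple $G$ there is also a Virasoro class $\bL$ outside this sector, and Lian-Linshaw-Song proved in \cite{LLS} that $\bL$ is a conformal structure.

In \cite{L}, Linshaw found many more nonclassical elements for $G=SU(2)$. His main result (Theorem 9.2 of \cite{L}) is an injective linear map
$$\Psi: U(\slt)\rightarrow \bH^*_{SU(2)}(\CC)$$
with $\Psi(1)=\bL$. If $x,y,h$ is the root basis of $\slt$, the class $\Psi(x^ry^sh^t)$ has degree $4r-4s$ and weight $2s+t+2$. The purpose of this paper is to prove this theorem more simply. The proof is given in Sections \ref{sec:family} and \ref{sec:main}. In the Appendix we check that it applies to the particular representatives chosen in \cite{L}.

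The argument in \cite{L}, which is the only one we know of, takes place in the basic complex $\cW_{bas}$, whose differential is a sum $D(0)=J(0)+K(0)$. It first determines the subspaces of $\cW_{bas}$ of $b$-number $0$ and $1$, using the invariant theory of jet schemes and a topological vertex algebra structure on $\cW$. It then constructs $K(0)$-cocycles of $b$-number $2$ from normally ordered relations among eight basic fields, and completes them to $D(0)$-cocycles by means of a vanishing theorem.

We avoid these steps by working in the full complex $\cW$. An element $D(0)\eta$ is closed for any $\eta\in\cW$, so it is basic as soon as it is horizontal. For the elements $\eta_n$ in (\ref{eta}), horizontality amounts to two linear equations on three coefficients. The leading terms of the resulting cocycles are explicit, and the injectivity of $\Psi$ comes down to the fact that multiplication by $h^2+4xy$ is injective on $\CC[x,y,h]$.

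Several ideas are taken from earlier work. The two terms of $\eta_0$ appear in the study of $\bL$ in \cite{LLS}. From \cite{L} we take the plan of starting with the monomials $y^n$ and acting by the classical generator, as well as the use of a simple affine vertex algebra to detect nontrivial classes. Lemma \ref{inA} is a very special case of Theorem 7.2 of \cite{L}; we prove it directly, passing to leading terms as in \cite{LL}. No result of \cite{L} is assumed. Apart from the definition of the complex and Wick's theorem, we quote two facts, both of which are also used in \cite{L}: Weyl's description of orthogonal invariants \cite{W}, and the Gorelik-Kac criterion for irreducibility of vacuum modules \cite{GK}. We do not address Linshaw's conjecture that the image of $\Psi$ and the classical generator strongly generate $\bH^*_{SU(2)}(\CC)$.

\section{Recollections on the chiral point algebra}

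We recall the definitions of \cite{LLI} for $G=SU(2)$, in vector notation; see \cite{K} for background on vertex algebras. Let $[x,y]=h$, $[h,x]=2x$, $[h,y]=-2y$. The basis
$$e_1=\frac{x+y}{2\sqrt{-1}},\qquad e_2=\frac{y-x}{2},\qquad e_3=\frac{h}{2\sqrt{-1}}$$
identifies $\slt$ with $\CC^3$, and the bracket with the cross product.

As a vector space, the $bc\beta\gamma$ system $\cW$ is the free supercommutative algebra on the components of even vectors $\beta_k,\gamma_k$ and odd vectors $b_k,c_k$, for $k\geq 0$. Here $u_k=\partial^k u/k!$ and $u=u_0$, for $u=\beta,\gamma,b,c$. The variables $\beta_k,\gamma_k,b_k,c_k$ have degrees $-2,2,-1,1$ and weights $k+1,k,k+1,k$. The number of factors in a monomial is its {\it polynomial degree}. For $k\geq 0$, the Fourier mode $u(-k-1)$ is multiplication by $u_k$, and the remaining modes are the gradients
$$\beta(k)=\nabla_{\gamma_k},\qquad \gamma(k)=-\nabla_{\beta_k},\qquad b(k)=\nabla_{c_k},\qquad c(k)=\nabla_{b_k}.$$
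{\it Products written without colons, including dot and cross products, are taken in this supercommutative algebra.} The Wick product is $\no{aa'}=a(-1)a'$. By Wick's theorem, for monomials $a,a'$ it differs from $aa'$ by terms of lower polynomial degree, each containing some $u_k$ with $k\geq 1$. Let $\cS\subset \cW$ be the subalgebra in the variables $\beta_k,\gamma_k$, and let $\pi:\cW\rightarrow\cS$ be the map setting all $b_k,c_k$ to zero.

Define
$$\Theta_{\cS}=\beta\times\gamma,\qquad \Theta_{\cW}=\Theta_{\cS}-b\times c,\qquad J=c\cdot\Theta_{\cS}-\tfrac12\, b\cdot(c\times c),\qquad K=\gamma\cdot b,$$
and write $b^{\xi}=\xi\cdot b$ and $\Theta^{\xi}=\xi\cdot\Theta$ for $\xi\in\CC^3$. The operator $D(0)=J(0)+K(0)$ is a vertex algebra derivation of degree $1$ and weight $0$, and
\begin{equation}\label{cartan} D(0)^2=0,\qquad [D(0),b^{\xi}(m)]=\Theta^{\xi}_{\cW}(m).\end{equation}
An element is {\it horizontal} if it is killed by all $b^{\xi}(m)$ with $m\geq 0$, that is, if it contains no $c_k$. It is {\it basic} if it is also killed by all $\Theta^{\xi}_{\cW}(m)$ with $m\geq 0$. By (\ref{cartan}), a horizontal cocycle is basic. The basic elements form a vertex subalgebra $\cW_{bas}$, and
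$$\bH^*_{SU(2)}(\CC)=H^*(\cW_{bas},D(0)).$$
The {\it $b$-number} of a monomial is the number of $b$'s minus the number of $c$'s. It is raised by one by $K(0)$, lowered by one by $J(0)$, and preserved by $\Theta_{\cW}^{\xi}(m)$. Thus $\cW_{bas}=\bigoplus_{k\geq 0}\cW_{bas}^{(k)}$ is graded by $b$-number, with $\cW_{bas}^{(0)}=\cS^{\slt[t]}$.

Expanding the fields in modes gives the following formulas, in which $m,p,q\geq 0$:
\begin{equation}\label{theta}\Theta^{\xi}_{\cW}(m)=\theta^{\xi}_m+\sum_{p+q=m-1}\xi\cdot\big(\nabla_{\beta_p}\times\nabla_{\gamma_q}-\nabla_{c_p}\times\nabla_{b_q}\big),\end{equation}
\begin{equation}\label{kzero}K(0)=\sum_{k\geq 0}\big(\gamma_k\cdot\nabla_{c_k}-b_k\cdot\nabla_{\beta_k}\big),\end{equation}
\begin{equation}\label{jzero}J(0)|_{\cS}=\sum_{k\geq 0}c_k\cdot\Theta_{\cS}(k),\qquad\quad \pi J(0)=\sum_{k\geq 0}\Theta_{\cS}(-k-1)\cdot\pi\nabla_{b_k}.\end{equation}
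Here $\theta^{\xi}_m$ is the derivation of the supercommutative algebra sending $u_k$ to $u_{k-m}\times\xi$ for $k\geq m$, and to zero for $k<m$. The term $b\cdot(c\times c)$ does not contribute to (\ref{jzero}), since each monomial in its zero mode consists of three anticommuting operators, including at least one multiplication and at least one derivative.

By (\ref{theta}), the elements
$$v^x=-\tfrac18\,\gamma\cdot\gamma,\qquad v^y=2\,\beta\cdot\beta,\qquad v^h=\beta\cdot\gamma$$
are basic, so their modes commute with those of $\Theta_{\cS}$. By Wick's theorem they satisfy the relations of the affine $\slt$ currents $x,y,h$ at level $-\frac32$ (see \cite{LL}). Let $\cA\subset\cS^{\slt[t]}$ be the vertex algebra that they generate. By (\ref{kzero}) and (\ref{jzero}), $v^x$ is a cocycle. The classical sector consists of the classes of the polynomials in $\partial^kv^x$, $k\geq 0$. Finally, in these coordinates the cubic elements of \cite{L} are
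$$C^{\gamma bb}=-\tfrac12\,\gamma\cdot(b\times b),\qquad C^{\beta bb}=-2\,\beta\cdot(b\times b),$$
and the Virasoro class $\bL$ is represented by
\begin{equation}\label{vir}L=\beta\cdot\gamma_1-\tfrac12\sum_{i=1}^3\no{\Theta^{e_i}_{\cS}\Theta^{e_i}_{\cS}}+C^{\gamma bb}.\end{equation}

\section{A family of basic cocycles}\label{sec:family}

Let $\rho=\beta\cdot\beta$. For $n\geq 0$, define
\begin{equation}\label{eta}\eta_n=\rho^n\,b\cdot(\gamma\times\beta)+\lambda_n\,\rho^{n-1}\,b\cdot(\beta_1\times\beta)+\kappa_n\,\rho^n\,\beta\cdot c_1,\end{equation}
$$\lambda_n=\frac{2n(2n+3)}{2n+1},\qquad \kappa_n=\frac{2}{2n+1}.$$
Here and below, terms with coefficient zero are omitted. The cocycle
$$\zeta_n=D(0)\eta_n$$
has degree $-4n$ and weight $2n+2$. We need one identity from vector calculus. Let $E=\beta\cdot\nabla_{\beta}$. For $F\in\cS$ and a vector $u$ that does not depend on $\beta$, we have
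\begin{equation}\label{curl}\nabla_{\beta}\times(F\,u\times\beta)=\big((E+2)F\big)\,u-(u\cdot\nabla_{\beta}F)\,\beta.\end{equation}

\begin{lemma}\label{basic} The cocycle $\zeta_n$ is basic for all $n\geq 0$.\end{lemma}

\begin{proof} It is enough to show that $\zeta_n$ is horizontal. By (\ref{cartan}),
$$b^{\xi}(m)\zeta_n=\big(\Theta^{\xi}_{\cW}(m)-D(0)b^{\xi}(m)\big)\eta_n.$$
For $m\neq 1$ we have $b^{\xi}(m)\eta_n=0$. We also have $\Theta^{\xi}_{\cW}(m)\eta_n=0$, by rotation invariance if $m=0$, and by inspection of (\ref{theta}) if $m\geq 2$.

For $m=1$, let $T_1=\rho^n\,\xi\cdot b$ and $T_2=\rho^{n-1}(\xi\cdot\beta)(\beta\cdot b)$. By (\ref{theta})--(\ref{jzero}) and (\ref{curl}), the operator $\Theta^{\xi}_{\cW}(1)-D(0)b^{\xi}(1)$ acts on the three terms of $\eta_n$ as follows:
\begin{align*}
\rho^n\,b\cdot(\gamma\times\beta)&\ \mapsto\ \xi\cdot\big(\nabla_{\beta}\times(\rho^n\,\beta\times b)\big)=-(2n+2)T_1+2nT_2,\\
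\rho^{n-1}\,b\cdot(\beta_1\times\beta)&\ \mapsto\ \rho^{n-1}\,b\cdot\big((\beta\times\xi)\times\beta\big)=T_1-T_2,\\
\rho^n\,\beta\cdot c_1&\ \mapsto\ \rho^n\,\beta\cdot(c\times\xi)-D(0)(\rho^n\,\xi\cdot\beta)=T_1+2nT_2.
\end{align*}
In the last line, the first term cancels against $J(0)(\rho^n\,\xi\cdot\beta)=\rho^n\,\xi\cdot(\beta\times c)$. Since $\lambda_n+\kappa_n=2n+2$ and $\lambda_n-2n\kappa_n=2n$, we obtain $b^{\xi}(1)\zeta_n=0$.\end{proof}

Let $w_n$ be the sum of the first two terms of (\ref{eta}). It has $b$-number $1$, and the third term has $b$-number $-1$. Hence $\zeta_n$ has components of $b$-number $2$, $0$ and $-2$ only. Since $\zeta_n$ contains no $c_k$, it follows that
\begin{equation}\label{split}\zeta_n=\pi\zeta_n+K(0)w_n,\qquad \pi\zeta_n\in\cS^{\slt[t]},\qquad K(0)w_n\in\cW_{bas}^{(2)}.\end{equation}
Writing $w_n=b\cdot P$ with $P\in\cS^3$, we see from (\ref{kzero}) and (\ref{jzero}) that
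\begin{equation}\label{bfree}\pi\zeta_n=\sum_{i=1}^3\no{\Theta^{e_i}_{\cS}P^i}+\kappa_n\,\rho^n\,\beta\cdot\gamma_1.\end{equation}
For $n=0$ we have $P=-\Theta_{\cS}$ and $K(0)w_0=2C^{\gamma bb}$, so $\zeta_0=2L$.

\begin{lemma}\label{inA} Every $a\in\cS^{\slt[t]}$ of degree $-4n$ and weight $2n+2$ lies in $\cA$. In particular, $\pi\zeta_n\in\cA$.\end{lemma}

\begin{proof} Define the {\it order} of a monomial to be its weight plus half its degree. Then $\beta_k$ has order $k$, $\gamma_k$ has order $k+1$, and $a$ has order $2$. Suppose that $a\neq 0$, and let $p$ be its component of highest polynomial degree. By (\ref{theta}), $\theta^{\xi}_0p=\theta^{\xi}_1p=0$ for all $\xi$. Each monomial of $p$ has $2n$ more $\beta$'s than $\gamma$'s, so $p$ has even polynomial degree. Hence $p$ is invariant under $O(3)=SO(3)\times\{\pm1\}$.

By Weyl's first fundamental theorem \cite{W}, an $O(3)$-invariant polynomial in several vectors is a polynomial in their dot products. There are eight dot products of order at most $2$, and they have the same span as
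$$v^y,\quad \partial v^y,\quad \partial^2v^y,\quad v^h,\quad \partial v^h,\quad v^x,\quad \beta\cdot\beta_2,\quad \beta\cdot\gamma_1.$$
The last two have order $2$, and only $v^y$ has order $0$. Therefore
$$p=q+f_1\,\beta\cdot\beta_2+f_2\,\beta\cdot\gamma_1,$$
where $q$ is a polynomial in the first six, $f_1,f_2\in\CC[v^y]$, and all terms have the same degree, weight and polynomial degree as $p$. The first six elements are basic and homogeneous quadratic, so they are killed by the derivation $\theta^{\xi}_1$. Thus
$$0=\theta^{\xi}_1p=\xi\cdot(f_1\,\beta\times\beta_1+f_2\,\beta\times\gamma)$$
for all $\xi$, which forces $f_1=f_2=0$. Replacing the products in $q$ by Wick products gives an element of $\cA$ with the same degree, weight and highest component as $a$. Subtract it from $a$, and proceed by induction on polynomial degree.\end{proof}

\begin{remark} The third term of $\eta_n$ is a multiple of $(\gamma\cdot c_1)(0)\rho^{n+1}$. It was suggested by the $N=4$ superconformal structure of \cite{BLL}, in which $K$ and $\gamma\cdot c_1$ are supercurrents. We make no use of this structure.\end{remark}

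\section{The embedding of \texorpdfstring{$U(\slt)$}{U(sl2)} in the chiral point algebra}\label{sec:main}

First we need a way to recognize nontrivial classes. For $\slt$, Theorem 0.2.1 of \cite{GK} states that the vacuum module of level $k$ is reducible if and only if $k+2$ is a nonnegative rational number that is not the inverse of an integer. For $k=-\frac32$ we have $k+2=\frac12$. Hence $\cA$, which is a nonzero quotient of the vacuum module, is irreducible under the modes of $v^x,v^y,v^h$.

\begin{lemma}\label{detect} If $z\in D(0)\cW_{bas}$ and $\pi z\in\cA$, then $\pi z=0$.\end{lemma}

\begin{proof} Let $\cN$ be the sum of the spaces $\Theta^{\xi}_{\cS}(-k-1)\cS$, for $\xi\in\CC^3$ and $k\geq 0$. Since basic elements contain no $c_k$, (\ref{kzero}) and (\ref{jzero}) show that $\pi z\in\cN$. The modes of $v^x,v^y,v^h$ commute with those of $\Theta_{\cS}$, so $\cN\cap\cA$ is a submodule of $\cA$. It does not contain $1$, because $\cN$ is spanned by elements of positive weight. Therefore $\cN\cap\cA=0$.\end{proof}

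Next we keep track of leading terms. The {\it symbol} $\sigma(a)$ of $a\in\cW$ is obtained by setting $u_k=0$ for all $k\geq1$ and $u=\beta,\gamma,b,c$. This is the projection onto Zhu's $C_2$-algebra \cite{Z}, and by Wick's theorem $\sigma(\no{aa'})=\sigma(a)\sigma(a')$. Let $R=\CC[v^x,v^y,v^h]\subset\CC[\beta,\gamma]$. It is a polynomial ring, since every symmetric $2\times2$ matrix is the Gram matrix of a pair of vectors in $\CC^3$. Set
$$\alpha=b\cdot(\gamma\times\beta),\qquad \Omega=(\beta\times\gamma)\cdot(\gamma\times\beta)=(v^h)^2+4v^xv^y,\qquad X=\tfrac14\,\gamma\cdot\nabla_{\beta}.$$
The derivation $X$ kills $\alpha$, $\Omega$ and $v^x$, and satisfies $Xv^y=v^h$ and $Xv^h=-2v^x$. For $F\in R$, define
\begin{equation}\label{delta}\delta F=F\Omega+K(0)(F\alpha)=F\Omega+\big((E+2)F\big)\,C^{\gamma bb}-(XF)\,C^{\beta bb}.\end{equation}
The second equality follows from (\ref{curl}), because $K(0)(b\cdot V)=-\frac12(b\times b)\cdot(\nabla_{\beta}\times V)$ for any vector $V$ depending only on $\beta$ and $\gamma$.

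\begin{defn} A lift of $F\in R$ is a $D(0)$-cocycle $z\in\cA\oplus\cW_{bas}^{(2)}$ such that $\sigma(z)=\delta F$.\end{defn}

\begin{lemma}\label{lift} The cocycle $\zeta_n$ is a lift of $\rho^n$. If $z$ is a lift of $F$, then $v^x(0)z$ is a lift of $XF$, and the Wick product of $(v^x)^r$ with $z$ is a lift of $(v^x)^rF$. Consequently, every element of $R$ has a lift.\end{lemma}

\begin{proof} By (\ref{split}) and Lemma \ref{inA}, $\zeta_n\in\cA\oplus\cW_{bas}^{(2)}$. We have $\sigma(\pi\zeta_n)=\rho^n\Omega$ by (\ref{bfree}), and $\sigma(K(0)w_n)=K(0)(\rho^n\alpha)$ by (\ref{kzero}). This proves the first statement.

The powers of $v^x$ coincide with its Wick powers, so they are cocycles lying in $\cA$. Their modes therefore commute with $D(0)$ and preserve both $\cA$ and $\cW_{bas}^{(2)}$. Since $v^x(0)=\frac14\sum_{k}\gamma_k\cdot\nabla_{\beta_k}$, we have $\sigma\circ v^x(0)=X\circ\sigma$. Both $X$ and multiplication by $v^x$ commute with $K(0)$, and hence with $\delta$. This proves the second statement.

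The elements of $R$ that have a lift thus form a subspace which contains every $(v^y)^s$, and is stable under $X$ and under multiplication by $v^x$. Since
$$(s+1)(v^y)^s(v^h)^{t+1}=X\big((v^y)^{s+1}(v^h)^t\big)+2t\,v^x(v^y)^{s+1}(v^h)^{t-1},$$
induction on $t$ shows that it contains every monomial $(v^x)^r(v^y)^s(v^h)^t$.\end{proof}

We can now prove Linshaw's theorem. Given a basis element $\mu=x^ry^sh^t$ of $U(\slt)$, we write $\bar{\mu}=(v^x)^r(v^y)^s(v^h)^t\in R$. Inside a Wick product, $\mu$ stands for the corresponding normally ordered monomial in $v^x,v^y,v^h$.

\begin{thm}\label{main} There exist linear maps
$$\phi:U(\slt)\rightarrow\cW_{bas}^{(2)}\cap\Ker(K(0)),\qquad \psi:U(\slt)\rightarrow\cA\subset\cS^{\slt[t]},$$
such that $\phi(f)+\psi(f)$ is a $D(0)$-cocycle for all $f$, and the following hold.
\begin{enumerate}
\item For $\mu=x^ry^sh^t$, both $\phi(\mu)$ and $\psi(\mu)$ have degree $4r-4s$ and weight $2s+t+2$, and
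\begin{equation}\label{shape}\phi(\mu)=\no{\mu\,C^{\gamma bb}}+\no{g\,C^{\beta bb}}+\cdots.\end{equation}
Here $g\in\cA$ has polynomial degree at most $2(r+s+t)$, and the omitted terms have polynomial degree at most $2(r+s+t)+1$.
\item The map $\Psi:U(\slt)\rightarrow\bH^*_{SU(2)}(\CC)$ given by $\Psi(f)=[\phi(f)+\psi(f)]$ is injective, its image meets the classical sector only in zero, and $\Psi(1)=\bL$.
\end{enumerate}\end{thm}

\begin{proof} For each $\mu=x^ry^sh^t$, choose any lift $z_{\mu}$ of
$$F_{\mu}=\frac{\bar{\mu}}{2s+t+2}$$
that has degree $4r-4s$ and weight $2s+t+2$. Such a lift exists: $\delta F_{\mu}$ has this degree and weight, so we may take the corresponding component of a lift given by Lemma \ref{lift}. For $\mu=1$, we take $z_{\mu}=\frac12\zeta_0=L$. Let $\psi(\mu)$ and $\phi(\mu)$ be the components of $z_{\mu}$ of $b$-number $0$ and $2$, and extend $\psi$, $\phi$ and $\mu\mapsto F_{\mu}$ linearly. Then $K(0)\phi(\mu)=0$, since this is the component of $D(0)z_{\mu}$ of $b$-number $3$.

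Counting degree and weight shows that a monomial in $\phi(\mu)$ whose subscripts add up to $j$ has polynomial degree $2(r+s+t)+3-2j$. So the component of polynomial degree $2(r+s+t)+3$ is the symbol. As $(E+2)F_{\mu}=\bar{\mu}$, this symbol is $\bar{\mu}\,C^{\gamma bb}-(XF_{\mu})\,C^{\beta bb}$ by (\ref{delta}). Passing to Wick products only changes the terms with $j\geq1$, which proves (1).

Finally, suppose that $\Psi(f)$ is the class of a polynomial $p$ in the $\partial^kv^x$; we allow $p=0$. Applying Lemma \ref{detect} to $\phi(f)+\psi(f)-p$ gives $\psi(f)=p$. Taking symbols, we get
$$F_f\,\Omega=\sigma(p)\in\CC[v^x].$$
The left side vanishes at $\beta=0$, and the right side does not depend on $\beta$. Hence both are zero, and $F_f=0$. Since the $F_{\mu}$ form a basis of $R$, we conclude that $f=0$. This proves (2).\end{proof}

\begin{remark} The proof gives the leading term of every representative. For example, $\psi(x^ry^sh^t)$ has symbol $\bar{\mu}\,\big((v^h)^2+4v^xv^y\big)/(2s+t+2)$. This agrees with the computer-verified formulas for $\mu=h,h^2,y,y^2,y^3$ in Section 9 of \cite{L}.\end{remark}

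\section{Appendix}

Theorem 9.2 of \cite{L} is stated for a particular map $\phi$, constructed in Section 8 of that paper. Here we show that this map arises from one of the choices of lifts allowed in the proof of Theorem \ref{main}. The construction in \cite{L} starts from the elements
\begin{align*}
h_{2n+2}={}&\no{(v^y)^nC^{\gamma bb}}-\frac{n}{2n+2}\no{(v^y)^{n-1}v^hC^{\beta bb}}\\
&-\frac{n(n-1)}{(n+1)(2n+1)}\no{\partial v^y(v^y)^{n-2}C^{\beta bb}}-\frac{n(2n+3)}{2(n+1)(2n+1)}\no{(v^y)^{n-1}\partial C^{\beta bb}},
\end{align*}
where the Wick products are nested from the right, and $h_2=C^{\gamma bb}$.

\begin{lemma}\label{compare} For all $n\geq0$, we have $(2n+2)\,h_{2n+2}=2^nK(0)w_n$.\end{lemma}

\begin{proof} Let
$$M_1=(v^y)^{n-1}\beta_1\cdot(b\times b),\qquad M_2=(v^y)^{n-2}(\partial v^y)C^{\beta bb},\qquad M_3=(v^y)^{n-1}\beta\cdot(b\times b_1).$$
We have
$$v^y(-1)=v^y+4\sum_{k\geq0}\beta_{k+1}\cdot\nabla_{\gamma_k},\qquad v^h(-1)=v^h+\sum_{k\geq0}\big(\gamma_{k+1}\cdot\nabla_{\gamma_k}-\beta_{k+1}\cdot\nabla_{\beta_k}\big),$$
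so the four Wick products in $h_{2n+2}$ are, in order,
$$(v^y)^nC^{\gamma bb}-2nM_1,\qquad (v^y)^{n-1}v^hC^{\beta bb}+2M_1+(n-1)M_2,\qquad M_2,\qquad -2M_1-4M_3.$$
Collecting terms and using (\ref{delta}), we obtain
$$(2n+2)\,h_{2n+2}=K(0)\big((v^y)^n\alpha\big)+\lambda_n\Big(-2nM_1-\frac{n-1}{2}M_2+2M_3\Big).$$
By (\ref{kzero}) and (\ref{curl}), the expression multiplying $\lambda_n$ is $2K(0)\big((v^y)^{n-1}\,b\cdot(\beta_1\times\beta)\big)$. Since $v^y=2\rho$, the claim follows.\end{proof}

Thus $h_{2n+2}$ is the component of $b$-number $2$ of a multiple of $\zeta_n$. In \cite{L}, $\phi(\mu)$ is a homogeneous element of the form (\ref{shape}), obtained from the $h_{2n+2}$ by applying $v^x(0)$, taking Wick products with powers of $v^x$, and forming linear combinations. Perform the same operations on the corresponding multiples of the $\zeta_n$. By Lemma \ref{lift}, the result is a homogeneous lift of some $F\in R$, and its component of $b$-number $2$ is $\phi(\mu)$. Since $C^{\gamma bb}$ and $C^{\beta bb}$ are linearly independent over $\CC[\beta,\gamma]$, comparing (\ref{delta}) with (\ref{shape}) gives $(E+2)F=\bar{\mu}$, that is, $F=F_{\mu}$. We may therefore take this lift to be $z_{\mu}$, and Theorem \ref{main} holds with the map $\phi$ of \cite{L}.

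\end{document}
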